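\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}

\title[Optimal quantum equivalence of Hadamard matrices]{Complex Hadamard Matrices -- Optimal Forms of Quantum Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

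\begin{document}

\begin{abstract}
Brannan, Gromada, Hern\'andez Palomares and Priebe proved that any two complex Hadamard matrices of size $n$ are quantum equivalent when the quantum group $K_n^+$ acts on both rows and columns. We show that on the rows $K_n^+$ can be replaced by the quantum reflection group $H_n^{s+}$ for any $s\ge4$, and that this bound is sharp. More generally, in every size that has classically inequivalent Hadamard matrices, we find all pairs of easy quantum subgroups of $K_n^+$ under which all of them become equivalent. Among the easy subgroups that achieve this by acting on both sides there is a smallest one, and it is strictly smaller than $K_n^+$. We obtain the corresponding classification for Butson matrices of every order. In particular, we prove the conjecture of the same authors that for every $r>2$ some Butson matrices of order $r$ and equal size are not $r$-quantum equivalent.
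\end{abstract}

\maketitle

\section{Introduction}

A matrix $H\in M_n(\C)$ is a \emph{Hadamard matrix of size $n$} if $|H_{ij}|=1$ for all $i,j$ and $HH^\dag=nI$. It is a \emph{Butson matrix of order $r$} if its entries are $r$-th roots of unity; order two gives the real Hadamard matrices. Two Hadamard matrices $H,H'$ are classically equivalent if $PH=H'Q$ for some unitary monomial matrices $P,Q$. There is a single equivalence class exactly when $n\in\{1,2,3,5\}$, see \cite{Haa97}.

One obtains coarser relations by taking $P$ and $Q$ from quantum groups. The usual choices are the quantum reflection groups $H_n^{s+}$, $1\le s\le\infty$ \cite{BV09}, and the free complexification $K_n^+$ of $H_n^+=H_n^{2+}$. For $n\ge2$ and $s<\infty$ they satisfy
\[
H_n^{s+}\subsetneq H_n^{\infty+}\subsetneq K_n^+ .
\]
We allow different quantum groups on the two sides. Thus $H$ and $H'$ are \emph{$(G_1,G_2)$-quantum equivalent} if
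\[
pH=H'q\qquad\text{for some }p\in G_1,\ q\in G_2 .
\]
Here $p$ and $q$ are matrices over a common non-zero unital C$^*$-algebra which satisfy the defining relations of $G_1$ and $G_2$. The cases $G_1=G_2=H_n^{s+}$, $H_n^{\infty+}$, $K_n^+$ are the \emph{$s$-quantum}, \emph{strong} and \emph{weak} equivalences of Brannan, Gromada, Hern\'andez Palomares and Priebe \cite{BGHP}.

Gromada \cite[Theorem 6.3]{Gro22} showed that real Hadamard matrices of equal size are always $2$-quantum equivalent, and Chan and Martin \cite{CM22} independently proved the corresponding statement for Hadamard graphs. The main theorem of \cite{BGHP}, Theorem 4.1 there, says that complex Hadamard matrices of equal size are always weakly equivalent. That paper also gives examples which are not strongly equivalent. Our first result is that the weak relations are needed on one side only.

\begin{thmx}[See Theorem \ref{T.positive}]\label{T.A}
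Let $4\le s\le\infty$. Any two complex Hadamard matrices of size $n$ are $(H_n^{s+},K_n^+)$-quantum equivalent.
\end{thmx}

For example, the entries of $p$ can be taken to be normal partial isometries with spectrum in $\{0,\pm1,\pm i\}$, whatever the entries of $H$ and $H'$ are. The only earlier asymmetric statement that we know of concerns Fourier matrices, and appears in the last remark of \cite{BGHP}.

We then determine how far the two quantum groups can be shrunk within the class of easy quantum groups \cite{BS09,TW17}. In Section \ref{sec:layers} we cut partitions into $k$ independent layers. This yields easy quantum groups $H_n^{s[k]},K_n^{[k]}\subseteq K_n^+$, which equal $H_n^{s+}$ and $K_n^+$ for $k=1$, and a limiting quantum group $L_n=K_n^{[\infty]}$, which is strictly smaller than $K_n^+$ for $n\ge2$.

\begin{thmx}[See Theorem \ref{T.class}]\label{T.B}
Let $n\notin\{1,2,3,5\}$ and let $G_1,G_2\subseteq K_n^+$ be easy. All complex Hadamard matrices of size $n$ are $(G_1,G_2)$-quantum equivalent if and only if
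\begin{enumerate}
\item[(i)] both quantum groups contain $L_n$, or
\item[(ii)] one contains $H_n^{s[k]}$ and the other contains $K_n^{[k]}$, for some integers $s\ge4$ and $k\ge1$.
\end{enumerate}
When $G_1=G_2=G$, this happens if and only if $G\supseteq L_n$.
\end{thmx}

The proof also shows that, for each of these sizes, Theorem \ref{T.A} fails for $s\le3$ and fails with $H_n^{\infty+}$ in place of $K_n^+$.

It is conjectured in \cite[Section 4.2]{BGHP} that Gromada's theorem has no analogue in any order $r>2$. The examples given there, Propositions 4.5 and 4.6 and the remark after them, use Fourier matrices of non-squarefree size and computer calculations for the primes from $7$ to $47$. We prove the conjecture.

\begin{thmx}[See Theorems \ref{T.conj} and \ref{T.class}]\label{T.C}
For every $r\ge3$ there are two Butson matrices of order $r$ and size $r^2$ that are not strongly equivalent, and hence not $r$-quantum equivalent. Moreover, Theorem \ref{T.B} holds unchanged for the Butson matrices of order $r$ and size $r^m$, for each $m\ge3$.
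\end{thmx}

For real matrices of size $2^m\ge16$, exactly one further family of pairs appears, namely the layered versions of Gromada's pair $(H_n^+,H_n^+)$.

Section \ref{sec:prelim} translates quantum equivalence into the evaluation of planar diagrams. Sections \ref{sec:pos} and \ref{sec:neg} contain the positive results and a short list of obstructions. Section \ref{sec:cat} analyses the relevant categories of partitions, and Section \ref{sec:class} deduces that the list of obstructions is complete.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions and easy quantum groups}

We use the two-coloured partitions of \cite{TW18}, with all points in one row. A \emph{partition} is a finite row of points, each with a sign $\pm$, divided into blocks. We write it as a word with one letter per block, using $a$ for a positive and $\bar a$ for a negative point. The \emph{charge} of a set of points is the sum of their signs. For a word $\alpha$, let $\alpha^*$ be the reversed word with all signs changed.

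A \emph{category} is a set of partitions which contains $a\bar a$ and is closed under concatenation, cyclic rotation, the reflection $\pi\mapsto\pi^*$, and \emph{contraction}. A contraction merges the blocks of two adjacent points of opposite sign and deletes these two points.

Suppose that $\alpha^*\beta$ lies in a category $\Cat$. In any element of $\Cat$, a segment with the same signs as $\alpha$ may then be replaced by $\beta$, after identifying its letters with those of $\alpha$: insert $\alpha^*\beta$ behind the segment and contract. We call this the \emph{rule} $\alpha\to\beta$.

For a partition $\pi$ with sign sequence $w=w_1\cdots w_m$, put $\xi_\pi=\sum e_{i_1}\otimes\dots\otimes e_{i_m}\in(\C^n)^{\otimes m}$, summing over the indices that are constant on blocks. For a matrix $p$ over a C$^*$-algebra, let $p^w$ have entries $p_{i_1j_1}^{w_1}\cdots p_{i_mj_m}^{w_m}$, where $x^+=x$ and $x^-=x^*$. The \emph{easy quantum group} $G$ of a category $\Cat$ is defined by declaring that $p\in G$ when $p$ and $\bar p=(p_{ij}^*)$ are unitary and $p^w\xi_\pi=\xi_\pi$ for all $\pi\in\Cat$. We need the following standard examples \cite{BV09,TW17,TW18}.
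\begin{itemize}
\item $K_n^+$ corresponds to the category $\cK$ of non-crossing partitions whose blocks have even size and alternating signs. It is generated by $a\bar aa\bar a$.
\item $H_n^{s+}$ corresponds to the category $\cH^s$ of non-crossing partitions whose blocks have charge $0$ modulo $s$. The category $\cH^\infty$ is generated by $aa\bar a\bar a$.
\end{itemize}
Congruence modulo $\infty$ always means equality. Every easy quantum subgroup of $K_n^+$ comes from a category containing $\cK$, so from now on \emph{all categories contain $\cK$}. We write $\langle\pi\rangle$ for the category generated by $\cK$ and $\pi$.

\subsection{Diagrams and quantum equivalence}

A \emph{$(\Cat_1,\Cat_2)$-diagram} is a finite directed graph embedded in the sphere, possibly with loops and multiple edges. Its vertices, called \emph{boxes}, are black or white. The half-edges at a box are read counterclockwise, with outgoing ones positive. They are divided into blocks by a partition from $\Cat_1$ at a black box, and from $\Cat_2$ at a white box.

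Given a Hadamard matrix $H$, let $f_1,\dots,f_n$ be the columns of the unitary $U=H/\sqrt n$. Assign a vector $e_i$ to each black block and a vector $f_j$ to each white block. An edge from a block carrying $g$ to a block carrying $h$ has weight $h^\dag g$. The \emph{value} of the diagram at $H$ is the sum, over all assignments, of the product of the weights.

The next statement is the version of \cite[Theorem 3.2]{BGHP} for two quantum groups.

\begin{proposition}\label{P.criterion}
Let $G_i$ be the easy quantum group of $\Cat_i$. Two Hadamard matrices $H,H'$ of size $n$ are $(G_1,G_2)$-quantum equivalent if and only if every $(\Cat_1,\Cat_2)$-diagram has the same value at $H$ and $H'$.
\end{proposition}

\begin{proof}
A diagram $D$ drawn in a disc, with sign sequence $w$ on the boundary, defines a vector $D_H$. These vectors arise from $\xi_\pi$ $(\pi\in\Cat_1)$ and $U^w\xi_\pi$ $(\pi\in\Cat_2)$ by tensor products, rotations and contractions.

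If $pH=H'q$ with $p\in G_1$ and $q\in G_2$, then $p^wD_H=D_{H'}$ for a single box. Since $p$ and $\bar p$ are unitary, the three operations preserve this identity. For $w$ empty it says that the values agree.

Conversely, assume that the values agree, and let $u$ be the fundamental representation of $G=G_1\cap UG_2U^\dag$. By Tannaka--Krein duality \cite{Wor88}, the $D_H$ span the fixed vectors of $u^w$. Their inner products are values of closed diagrams. Hence $D_H\mapsto D_{H'}$ extends to linear isometries, which commute with the category operations. By Frobenius reciprocity they define a unitary fibre functor $F$ on the representation category of $G$.

By \cite[Theorem 3.9]{BDV06}, for such a functor there are unitaries $X^v$ over a non-zero unital C$^*$-algebra, one for each representation $v$, with $X^{v\otimes v'}=X^v_{13}X^{v'}_{23}$ and $X^{v'}T=F(T)X^v$ for all intertwiners $T\colon v\to v'$. Put $p=X^u$. As $F$ fixes the duality morphisms, $X^{\bar u}=\bar p$, and so $p^wD_H=D_{H'}$. For single boxes this says that $p\in G_1$ and $H'^{-1}pH\in G_2$.
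\end{proof}

We say that $(\Cat_1,\Cat_2)$ \emph{collapses} a set $\cX$ of Hadamard matrices of size $n$ if all its diagrams are constant on $\cX$. This property passes to subcategories. If $\cX$ is closed under adjoints, it is symmetric in $\Cat_1$ and $\Cat_2$, because $pH=H'q$ is equivalent to $qH^\dag=H'^\dag p$.

\section{Positive results}\label{sec:pos}

\subsection{Quantum reflections on the rows}

\begin{theorem}\label{T.positive}
For $4\le s\le\infty$ and every $n$, the pair $(\cH^s,\cK)$ collapses the set of all Hadamard matrices of size $n$.
\end{theorem}

We reduce closed diagrams to scalars, following the method of \cite{Gro22,BGHP}. The additional observation is that two parallel edges cancel as soon as the directions alternate at one of their endpoints.

\begin{proof}
The partitions are non-crossing, so we may split each box into its blocks. We get a plane graph in which black vertices have charge $0$ modulo $s$ and directions alternate around white vertices. An isolated vertex contributes a factor $n$. The following moves preserve this class of graphs, lower the number of edges, and change the value by a factor independent of $H$.
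\begin{enumerate}
\item[(a)] Contract an edge between two distinct vertices of the same colour.
\item[(b)] Recolour a loopless vertex of degree two to match a neighbour, and apply (a). Such a vertex has one incoming and one outgoing edge, since $s>2$. Its colour is irrelevant because $\sum e_ie_i^\dag=\sum f_jf_j^\dag$.
\item[(c)] Delete a loop whose half-edges are consecutive.
\item[(d)] Delete two edges that join the same black and white vertex and are consecutive at the white one. They have opposite directions, so their weights multiply to $|U_{ij}|^2=1/n$.
\end{enumerate}
Values multiply over components. It therefore suffices to show that a connected graph with at least one edge admits a move.

Suppose it admits none. Degrees one and three do not occur, since $s\ge4$, and degree two is excluded by (b) and (c). So all degrees are at least four. By (a), every edge other than a loop joins different colours.

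If there are no loops, let $\Gamma$ be the whole graph. Otherwise choose a loop bounding a disc that contains no further loop, and let $\Gamma$ consist of its base vertex and everything inside the disc. In both cases $\Gamma$ is connected and bipartite, and it has an edge by (c). All vertices of $\Gamma$ but at most one have degree at least four in $\Gamma$. All faces of $\Gamma$ but at most one are faces of the original graph, and these have length at least four by (d). Euler's formula for $\Gamma$ gives
\[
8=\sum_{v}(4-\deg v)+\sum_{f}(4-\operatorname{length}f)\le3+2,
\]
a contradiction.
\end{proof}

Theorem \ref{T.A} follows by Proposition \ref{P.criterion}.

\subsection{Layers}\label{sec:layers}

Let the \emph{height} $h_t$ be the charge of the first $t$ points of a partition. The \emph{level} of the $t$-th point is $\min(h_{t-1},h_t)$. Differences of levels are the colour distances of Mang and Weber \cite{MW19}, who used them to classify categories of pair partitions. The following construction is in the same spirit.

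\begin{definition}
Let $k\in\N\cup\{\infty\}$. A partition is \emph{$k$-graded} if its total charge is $0$ modulo $k$ and the level is constant modulo $k$ on each block. Its \emph{layers} are its restrictions to the residue classes of levels. For a category $\Cat$, let $\Cat^{[k]}$ be the set of $k$-graded partitions whose layers all lie in $\Cat$.
\end{definition}

Adjacent points of opposite sign have equal level, so a contraction takes place inside one layer. The other operations shift levels by constants modulo $k$ and act layer by layer. Thus $\Cat^{[k]}$ is a category, and it contains $a\bar aa\bar a$. We denote the quantum groups of $(\cH^s)^{[k]}$ and $\cK^{[k]}$ by $H_n^{s[k]}$ and $K_n^{[k]}$, and put
\[
\cL=\cK^{[\infty]},\qquad L_n=K_n^{[\infty]}.
\]

\begin{remark}
We have $L_n\ne K_n^+$ for $n\ge2$. Indeed, $\bar ab\,c\bar d\,\bar ba\,d\bar c\in\cL$. The diagonal matrix of free group generators $g_1,\dots,g_n$ belongs to $K_n^+$, but does not fix the vector of this partition, because $g_1^{-1}g_2$ and $g_1g_2^{-1}$ do not commute.
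\end{remark}

\begin{proposition}\label{P.layers}
If $(\Cat_1,\Cat_2)$ collapses $\cX$, then so does $(\Cat_1^{[k]},\Cat_2^{[k]})$.
\end{proposition}

\begin{proof}
In a diagram for the second pair, every box has charge $0$ modulo $k$. Hence the faces can be labelled by integers modulo $k$ so that the label rises by one from the right to the left of each edge. Give each edge the label of the face on its right. At every box these labels agree with the levels up to an additive constant, so they are constant on blocks. The edges with a given label form a $(\Cat_1,\Cat_2)$-diagram, whose boxes are layers of the original boxes. The original value is the product of the values of these diagrams.
\end{proof}

\begin{corollary}\label{C.positive}
All Hadamard matrices of size $n$ are $(H_n^{s[k]},K_n^{[k]})$-quantum equivalent for all $s\ge4$ and all $k$. They are also $(L_n,L_n)$-quantum equivalent.
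\end{corollary}

\section{Negative results}\label{sec:neg}

\subsection{Two families of matrices}

Suppose that every edge of a diagram joins a black block to a white block. Let $M_{vw}$ be the number of edges from the white block $w$ to the black block $v$, minus the number in the other direction. Up to a power of $\sqrt n$, the value is
\[
Z_M(H)=\sum_{(i_v),(j_w)}\ \prod_{v,w}H_{i_vj_w}^{M_{vw}}.
\]

We evaluate it on a special case of Di\c t\u a's construction \cite{Dit04}. For finite abelian groups $X,Y$ and $z\in\T$, put
\[
H(z)_{(\alpha,x),(y,\beta)}=\alpha(y)\,\beta(x)\,z^{\delta_{x,0}\delta_{y,0}},
\qquad(\alpha,x)\in\hat Y\times X,\quad(y,\beta)\in Y\times\hat X .
\]
Summing first over $\beta$ and then over $y$ shows that the rows are orthogonal. So $H(z)$ is a Hadamard matrix of size $|X||Y|$.

\begin{lemma}\label{L.test}
Suppose that elements $x_v\in X$ and $y_w\in Y$ satisfy
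\begin{equation}\label{eq.kernel}
\sum_vM_{vw}x_v=0\ \text{ for all }w,\qquad\sum_wM_{vw}y_w=0\ \text{ for all }v .
\end{equation}
Let $e=e(x,y)$ be the sum of the $M_{vw}$ over all $v,w$ with $x_v=0$ and $y_w=0$. If $z^e\ne1$, then $Z_M(H(z))\ne Z_M(H(1))$.
\end{lemma}

\begin{proof}
Summing over the characters $\alpha_v$ and $\beta_w$ gives $Z_M(H(z))=c\sum z^{e(x,y)}$. Here $c>0$ does not depend on $z$, and the sum runs over all solutions of \eqref{eq.kernel}. If one term differs from $1$, the real part is strictly smaller than at $z=1$.
\end{proof}

In prime size we also use Bj\"orck's matrices \cite{Bjo90}. Write $H^{\bullet2}$ for the entrywise square.

\begin{lemma}\label{L.prime}
For each prime $n\ge7$ there is a Hadamard matrix $H$ of size $n$ such that $H^{\bullet2}$ is not Hadamard.
\end{lemma}

\begin{proof}
Let $Q_{ab}$ be the Legendre symbol of $a-b$ modulo $n$. In both cases below, entrywise squaring replaces $\theta$ by $2\theta$.

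If $n\equiv3\pmod4$, put $H_{ab}=e^{i\theta}$ when $Q_{ab}=-1$, and $H_{ab}=1$ otherwise. The non-residues form a Paley difference set, so distinct rows have inner product $\frac{n-1}2+\frac{n+1}2\cos\theta$. Choose $\cos\theta=-\frac{n-1}{n+1}\le-\frac34$. Then $\cos2\theta>0$, so the inner product vanishes at $\theta$ but not at $2\theta$.

If $n\equiv1\pmod4$, put $H_{ab}=e^{i\theta Q_{ab}}$. Here $Q$ is symmetric, $QJ=0$ and $Q^2=nI-J$, where $J$ is the all-ones matrix. So distinct rows have inner product $(n-1)\cos^2\theta+2\cos\theta-1$. This vanishes for $\cos\theta=1/(1+\sqrt n)$. As $n\ge13$, we then have $\cos2\theta<-\frac78$, and the inner product is positive at $2\theta$.
\end{proof}

\subsection{Butson matrices of order greater than two}

\begin{theorem}\label{T.conj}
Let $r\ge3$ and $m\ge2$. Let $X=\Z_r$ and $Y=\Z_r^{m-1}$, and let $\omega$ be a primitive $r$-th root of unity. The Butson matrices $H(1)$ and $H(\omega)$, of order $r$ and size $r^m$, are not strongly equivalent.
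\end{theorem}

\begin{proof}
Index both the black and the white vertices by $t\in\Z_{2r}$, and put
\[
M_{tt}=-2,\qquad M_{t,t\pm1}=1,
\]
with all other entries zero. The entries equal to $1$ form two disjoint cycles of length $2r$, and the diagonal entries join corresponding vertices of these cycles. The graph is thus a prism with doubled rungs, which is planar. (The prism with four rungs is the diagram of \cite[Proposition 4.6]{BGHP}.) All row and column sums of $M$ vanish, so this is an $(\cH^\infty,\cH^\infty)$-diagram.

Embed $\Z_r$ in $Y$, and take $x_t=t$ and $y_t=t-1$ modulo $r$. Their second differences vanish, which is \eqref{eq.kernel}. Since $r\ge3$,
\[
e=M_{0,1}+M_{0,r+1}+M_{r,1}+M_{r,r+1}=1+0+0+1=2,
\]
and $\omega^2\ne1$. Lemma \ref{L.test} and Proposition \ref{P.criterion} finish the proof.
\end{proof}

\subsection{The list of obstructions}

By a \emph{test class} we mean one of the following sets. Each is closed under adjoints.
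\begin{enumerate}
\item[(I)] All Hadamard matrices of a given size $n\notin\{1,2,3,5\}$.
\item[(II)] All Butson matrices of a given order $r\ge3$ and size $n=r^m$, where $m\ge3$.
\item[(III)] All real Hadamard matrices of a given size $n=2^m$, where $m\ge4$. Here we put $r=2$.
\end{enumerate}
We call $a\bar a\,b\bar b\,a\bar a\,b\bar b$ and $\bar aa\,\bar bb\,\bar aa\,\bar bb$ the \emph{fat crossings}, and put
\[
\chi=\bar aa\,b\bar b\,\bar aa\,b\bar b .
\]

\begin{proposition}\label{P.obstructions}
None of the following pairs collapses a test class:
\begin{enumerate}
\item $(\langle a^s\bar b^s\rangle,\cK)$ for $s\in\{1,2,3\}$, where $s\ne2$ in class {\rm(III)};
\item $(\langle\varphi\rangle,\cK)$ for a fat crossing $\varphi$;
\item $(\langle\chi\rangle,\cH^\infty)$;
\item $(\cH^\infty,\cH^\infty)$, in classes {\rm(I)} and {\rm(II)}.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma \ref{L.test} with $|X||Y|=n$. In class (I) we take $z$ of infinite order. In classes (II) and (III) we take $z$ of order $r$ and let $X,Y$ be powers of $\Z_r$.

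(1) Start from the plane graph of the cube $\{0,1\}^d$, with $d=2$ for $s\le2$ and $d=3$ for $s=3$, and colour its vertices black. Put a white vertex in one face if $s=1$, and in every face otherwise. Join each white vertex to the four corners of its face, so that the black vertices of one parity are sources and the others are sinks. Combine the black vertices into boxes of two along a perfect matching of the cube, and erase the edges of the cube. The black boxes are now $a^s\bar b^s$, and the white vertices are alternating.

For any $g_1,g_2,g_3\in X$, the labels $x_v=\sum_iv_ig_i$ have alternating sum zero around each face. If no non-empty subsum of the $g_i$ vanishes, then $x_v=0$ only for $v=0$. Take $Y=0$. In class (I) take $g_i=1\in\Z_n$, and in the other classes take three standard basis vectors of $\Z_r^m$. Then $e=\pm s$, which suffices unless $r=s$.

The remaining case is $r=s=3$. Take $X=\Z_3^2$ with $g_1=g_2=(1,0)$ and $g_3=(0,1)$. Choose $0\ne h\in Y=\Z_3^{m-2}$, and label the three pairs of opposite faces by $0,h,-h$. Then \eqref{eq.kernel} holds and $e=\pm1$.

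(2) and (3). Let $\pi$ be $\varphi$ or $\chi$. Read cyclically, $\pi$ consists of four pairs of adjacent points, each with one point from either block. Put black boxes $\pi$ and $\pi^*$ at the poles, joined along eight meridians. Let each of the four pairs of meridians pass through a white vertex of degree four on the equator. The white vertices lie in $\cK$ if $\pi=\varphi$, and in $\cH^\infty$ if $\pi=\chi$. After reordering the blocks, $M_{vw}=(-1)^{v+w}$ for $1\le v,w\le4$. In both cases the value is
\[
\mu(H)=\sum_{a,b,c,d}|P_{abcd}|^4,\qquad
P_{abcd}=\frac1n\sum_jH_{aj}\overline{H_{bj}}H_{cj}\overline{H_{dj}},
\]
the fourth moment of the familiar profile of $H$.

Let $n$ be composite and $X,Y\ne0$. Take $x=(0,g,g+h,h)$ with $g,h\ne0$, and take $y$ of the same form. Then \eqref{eq.kernel} holds and $e>0$, which suffices in class (I). In classes (II) and (III) we can choose $|X|,|Y|\ge3$, and then $g+h\ne0$ in both groups. This gives $e=1$.

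Let $n$ be prime, and let $R_a$ denote the rows of $H$. By Parseval's identity $\sum_d|P_{abcd}|^2=1$. So $\mu(H)\le n^3$, with equality exactly when every entrywise product $R_a\overline{R_b}R_c$ is a multiple of a row. The Fourier matrix attains equality. Conversely, assume equality, and rescale rows and columns so that the first row and column consist of ones. The rows then form a group of odd order. Squaring permutes this group, so $H^{\bullet2}$ is Hadamard. Thus $\mu<n^3$ for the matrix of Lemma \ref{L.prime}.

(4) Class (II) is covered by Theorem \ref{T.conj}. In class (I) we use the diagrams of \cite[Proposition 4.5]{BGHP}, for which $M=c\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. If $n$ is composite, take $c=n$, $x=(0,g)$ and $y=(0,h)$ with $g,h\ne0$. Then $e=n$. If $n$ is prime, take $c=2$. Then
\[
Z_M(H)=\sum_{a,b}\Big|\sum_jH_{aj}^2\overline{H_{bj}}^{\,2}\Big|^2
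\]
equals $n^3$ exactly when $H^{\bullet2}$ is Hadamard. This separates the Fourier matrix from the matrix of Lemma \ref{L.prime}.
\end{proof}

\section{Categories containing the alternating partitions}\label{sec:cat}

Every category $\Cat\supseteq\cK$ admits the following operations.
\begin{itemize}
\item \emph{Tripling}: the rules $a\to a\bar aa$ and $\bar a\to\bar aa\bar a$. The three new points have the level of the old one.
\item \emph{Joining}: the rules $a\bar a\to a\bar a$ and $\bar aa\to\bar aa$, which merge the blocks of two adjacent points of opposite sign.
\item \emph{Doubling} the segment $\alpha$ of $\alpha\beta\in\Cat$: concatenate with the reflected partition and contract $\beta\beta^*$. If every letter of $\alpha$ occurs in $\beta$, the result is $\alpha\alpha^*$. If $\alpha$ is a singleton block, the result is $a\bar b$ up to rotation.
\end{itemize}
A \emph{run} is a non-empty segment that lies in one block. If $\Cat\supseteq\cH^\infty$, then any two adjacent points can be joined, and a run can be replaced by any run of the same charge.

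We call $\Cat$ \emph{tame} if it contains neither $a\bar b$ nor a fat crossing. The first step of the next proof adapts \cite[Proposition 3.7]{RW16} to signed points.

\begin{lemma}\label{L.tame}
Let $\Cat$ be tame.
\begin{enumerate}
\item[(a)] Every $\pi\in\Cat$ whose signs alternate cyclically lies in $\cK$.
\item[(b)] If $\Cat\supsetneq\cH^\infty$, then $a^s\bar b^s\in\Cat\subseteq\cH^s$ for some integer $s\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi\in\Cat$, and assume that $\pi$ alternates or that $\Cat\supseteq\cH^\infty$. We first show that $\pi$ is non-crossing.

Suppose that blocks $a$ and $b$ cross. Any adjacent points can be joined, so we may absorb all other blocks into these two. Each of them then has at least two maximal runs in the cyclic order. Let $\beta$ be a maximal run of $b$. Choose $\epsilon,\epsilon'\in\{a\bar a,\bar aa\}$ so that in $\epsilon\beta\epsilon'$ the sign changes at both ends of $\beta$. After lengthening the neighbouring runs, $\pi$ contains the segment $\epsilon\beta\epsilon'$, and both letters also occur outside it. Doubling this segment and contracting twice gives $\epsilon\beta\epsilon'\beta^*\in\Cat$. We obtain the rules
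\[
\epsilon\beta\to\beta\epsilon',\qquad\epsilon'\beta^*\to\beta^*\epsilon .
\]
The partition $\epsilon\,\beta\beta^*\beta\beta^*\epsilon$ lies in $\cK$ in the first case and in $\cH^\infty$ in the second. The two rules turn it into $\beta\beta^*\epsilon\,\beta\beta^*\epsilon$. Contracting each $\beta\beta^*$ to its two outer points gives a fat crossing, a contradiction.

(a) Suppose $\pi$ has a block of odd size. Contract adjacent points of a common block for as long as possible. The result is non-empty and non-crossing, so one of its blocks is a segment, and this block must be a singleton. Doubling it gives $a\bar b$, which is excluded. So all blocks are even. Then consecutive points of a block enclose an even number of points, and therefore have opposite signs.

(b) Let $I$ be the set of $c\in\Z$ such that $\Cat$ contains a partition consisting of a run of $a$ of charge $c$ followed by a run of $b$ of charge $-c$. Then $0\in I$, and $I=-I$ by rotation. Inserting one such partition in the middle of another and joining shows $I+I\subseteq I$. Thus $I=s\Z$, and $s\ne1$ by tameness.

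If a segment of $\pi\in\Cat$ is a union of blocks, then doubling it and joining each half into one block shows that its charge lies in $I$. Since $\pi$ is non-crossing, every block is such a segment with some such segments removed. So all block charges lie in $s\Z$. Finally $s\ne0$, as $\Cat\ne\cH^\infty$.
\end{proof}

Call an integer $d>0$ a \emph{gap} of $\Cat$ if some partition in $\Cat$ has a block containing two points whose levels differ by $d$. The \emph{period} of $\Cat$ is its least gap, or $\infty$ if it has none. For $k<\infty$ put
\[
\nu_k=a\,Y\,a\bar a\,Y^*\,\bar a,\qquad Y=y_1\cdots y_{k-1},
\]
with distinct letters $a,y_1,\dots,y_{k-1}$. In particular $\nu_1=aa\bar a\bar a$. Below, $Z$ denotes a second word of the same form as $Y$, in new letters.

\begin{lemma}\label{L.period}
Let $\Cat$ be tame of period $k$. Then all elements of $\Cat$ are $k$-graded. If $k<\infty$ then $\nu_k\in\Cat$, and if $k=\infty$ then $\Cat\subseteq\cL$.
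\end{lemma}

\begin{proof}
Let $d$ be a gap, realized in a block $a$. By reflecting, assume that the point of lower level is on the left. By tripling, assume that both points are positive and that $a$ also occurs further to the left. The points strictly between the two have charge $d-1$. Contract them until they all have the same sign. We obtain an element of $\Cat$ with a segment
\[
\alpha=a\,y_1\cdots y_{d-1}\,a
\]
of positive points, such that $a$ also occurs outside $\alpha$.

If $d=k$, the letters $a,y_1,\dots,y_{k-1}$ are distinct by minimality. Each $y_i$ occurs outside $\alpha$, since a tame category has no singleton blocks. Doubling $\alpha$ gives $\nu_k$.

If $d>k$, apply the rule $aYa\to aYa$ provided by $\nu_k$ to the first $k+1$ points of $\alpha$. This shows that $d-k$ is a gap. Hence $k$ divides every gap.

Next, triple the first point of some $\pi\in\Cat$ and rotate one copy to the end. Its level now differs from that of the other two copies by the total charge of $\pi$. So this charge is $0$ modulo $k$, also when $k=\infty$, and $\pi$ is $k$-graded.

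Finally let $k=\infty$, and consider the points of $\pi$ of one level. Their signs alternate cyclically, and the segments between them have charge zero. Contracting these segments completely affects only blocks of other levels. So the layer lies in $\Cat$, and hence in $\cK$ by Lemma \ref{L.tame}(a).
\end{proof}

\begin{lemma}\label{L.nu}
If $\nu_l\in\Cat$ and $0<d<l$, then $\Cat$ contains an $\infty$-graded partition with two crossing blocks whose levels differ by $d$.
\end{lemma}

\begin{proof}
Rotations of $\nu_l$ give the rules $\bar aa\,Y\to Y\,a\bar a$ and $a\bar a\,Z^*\to Z^*\,\bar aa$, with $Y,Z$ of length $l-1$. They turn $\bar aa\,YZ^*ZY^*\,\bar aa\in\cK$ into $YZ^*\,\bar aa\,ZY^*\,\bar aa$. In this partition $a$ has level $-1$, the blocks $y_i$ and $z_i$ have level $i-1$, and $a$ crosses $y_d$.
\end{proof}

\begin{lemma}\label{L.chi}
Let $\Cat$ be tame with $\chi\notin\Cat$. Then all elements of $\Cat$ are non-crossing, and either $\Cat=\cK$ or $\Cat\supseteq\cH^\infty$.
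\end{lemma}

\begin{proof}
The $\infty$-graded elements of $\Cat$ form a tame category of period $\infty$, so they lie in $\cL$. We claim that they are non-crossing. Otherwise choose a crossing one, $\pi$, with the fewest blocks and, subject to this, the fewest points. Since $\pi\in\cL$, crossing blocks have different levels.

Call two cyclically adjacent points of opposite sign a \emph{turn}. Joining a turn merges blocks of equal level and so preserves crossings. By minimality, each turn lies in one block. Contracting a turn must destroy all crossings, so
\begin{equation}\label{eq.turn}
\text{any four points that form a crossing meet every turn.}
\end{equation}
Distinct turns are disjoint, because shortening $a\bar aa$ to $a$, or $\bar aa\bar a$ to $\bar a$, preserves crossings. Hence there are at most four turns.

Let $a$ and $b$ cross, and shift the levels so that theirs are $0$ and $d>0$. Going once around, we meet at least two turns of level $\ge d$ with signs $+-$, and at least two of level $\le0$ with signs $-+$. By \eqref{eq.turn}, up to rotation,
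\[
\pi=\bar aa\;Y_1\;b\bar b\;Y_2^*\;\bar aa\;Y_3\;b\bar b\;Y_4^*,
\]
where each $Y_i$ consists of $d-1$ positive points. Suppose $d>1$, and let $y_i$ be the first letter of $Y_i$. The layer $y_1\bar y_2y_3\bar y_4$ lies in $\cK$, so $y_1=y_2$ or $y_2=y_3$. In the first case $y_1$ crosses $b$, and this crossing misses the turns $\bar aa$. In the second case $y_2$ crosses $a$, missing the turns $b\bar b$. Both contradict \eqref{eq.turn}. So $d=1$ and $\pi=\chi$, which is excluded. This proves the claim.

By Lemmas \ref{L.period} and \ref{L.nu}, the period of $\Cat$ is now $1$ or $\infty$. If it is $1$, then $\Cat\supseteq\cH^\infty$ and Lemma \ref{L.tame}(b) applies. If it is $\infty$, then $\Cat$ consists of non-crossing elements of $\cL$. Their blocks are even and alternating, so $\Cat=\cK$.
\end{proof}

\section{The classification}\label{sec:class}

\begin{theorem}\label{T.class}
A pair of categories containing $\cK$ collapses a test class if and only if, after possibly exchanging $\Cat_1$ and $\Cat_2$, one of the following holds:
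\begin{enumerate}
\item[(i)] $\Cat_1,\Cat_2\subseteq\cL$;
\item[(ii)] $\Cat_1\subseteq(\cH^s)^{[k]}$ and $\Cat_2\subseteq\cK^{[k]}$ for some integers $s\ge4$ and $k\ge1$;
\item[(iii)] the class is of type {\rm(III)}, and $\Cat_1,\Cat_2\subseteq(\cH^2)^{[k]}$ for some integer $k\ge1$.
\end{enumerate}
A pair $(\Cat,\Cat)$ collapses a class of type {\rm(I)} or {\rm(II)} if and only if $\Cat\subseteq\cL$.
\end{theorem}

The proof needs a partial converse of Proposition \ref{P.layers}. Fix $k<\infty$, and let $\Cat^\flat$ be the set of all layers of $k$-graded elements of $\Cat$.

\begin{lemma}\label{L.descent}
The set $\Cat^\flat$ is a category containing $\cK$, and it contains $\cH^\infty$ if $\nu_k\in\Cat$. If $(\Cat_1,\Cat_2)$ collapses $\cX$, then so does $(\Cat_1^\flat,\cK)$. If in addition $\nu_k\in\Cat_2$, then so does $(\Cat_1^\flat,\cH^\infty)$.
\end{lemma}

\begin{proof}
A \emph{lift} of a partition $\sigma$ is a $k$-graded partition whose signs are those of $\sigma$, each repeated $k$ times, and whose layer of level $0$ is $\sigma$. That layer consists of the first point of each positive group of $k$ points and the last point of each negative group.

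Every $\sigma\in\Cat^\flat$ has a lift in $\Cat$. Indeed, let $\sigma$ be a non-empty layer of $\pi\in\Cat$. Contract each segment between cyclically consecutive points of $\sigma$ until it has constant sign. There remain $k-1$ points of the same sign between two points of $\sigma$ of equal sign, and none between points of opposite sign. Insert $YY^*$, in new letters, wherever a positive point of $\sigma$ is followed by a negative one. A rotation of the result is a lift.

The category operations can be carried out on lifts by treating each group of $k$ points as a unit. So $\Cat^\flat$ is a category. Call a lift \emph{plain} if all its blocks outside $\sigma$ are pairs of opposite sign. The operations preserve this property. Now $a\bar aa\bar a$ has the plain lift $aYY^*\bar a\,aZZ^*\bar a\in\cK$, and $aa\bar a\bar a$ has the plain lift $aY\,aZ\,Z^*\bar a\,Y^*\bar a\in\langle\nu_k\rangle$. Therefore every element of $\cK$ has a plain lift in $\cK$, and every element of $\cH^\infty$ has one in $\langle\nu_k\rangle$.

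Take a diagram for one of the two new pairs. Replace each edge by $k$ parallel edges, each black box by a lift in $\Cat_1$, and each white box by a plain lift in $\Cat_2$. This gives a $(\Cat_1,\Cat_2)$-diagram. Number the parallel edges $0,\dots,k-1$ from right to left. The number of an edge is its level modulo $k$ at both ends, so the value is a product of $k$ factors, one for each number. The factor for $0$ is the value of the original diagram. In the other factors all white blocks are pairs of opposite sign, which may be recoloured black, so these factors are powers of $n$. Hence the original diagram is constant on $\cX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.class}]
Conditions (i) and (ii) are sufficient by Corollary \ref{C.positive}. Gromada's theorem \cite[Theorem 6.3]{Gro22} states that real Hadamard matrices of equal size are $(H_n^+,H_n^+)$-quantum equivalent. So (iii) is sufficient by Propositions \ref{P.criterion} and \ref{P.layers}.

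For the converse, note that both members of any collapsing pair are tame, by Proposition \ref{P.obstructions}(1),(2). Let $(\Cat_1,\Cat_2)$ collapse the class, and order the pair so that the periods satisfy $k_1\le k_2$. If $k_1=\infty$, then (i) holds by Lemma \ref{L.period}.

Assume that $k=k_1$ is finite, so that $\nu_k\in\Cat_1$. By Lemma \ref{L.descent} and symmetry, $\Cat_1^\flat\supseteq\cH^\infty$, and the pairs
\[
(\Cat_1^\flat,\cK)\qquad\text{and}\qquad(\Cat_2^\flat,\cH^\infty)
\]
collapse the class. In particular both $\Cat_i^\flat$ are tame, and $\chi\notin\Cat_2^\flat$ by Proposition \ref{P.obstructions}(3). By Lemma \ref{L.chi}, $\Cat_2^\flat$ has no crossings. If $k<k_2<\infty$, Lemma \ref{L.nu} with $l=k_2$ and $d=k$ would produce a crossing in $\Cat_2^\flat$. So $k_2\in\{k,\infty\}$. Thus all elements of both categories are $k$-graded, and
\[
\Cat_i\subseteq(\Cat_i^\flat)^{[k]}\qquad(i=1,2).
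\]
Lemma \ref{L.chi} leaves two cases.

\emph{Case 1: $\Cat_2^\flat=\cK$.} If $\Cat_1^\flat=\cH^\infty$, then (ii) holds with $s=4$. Otherwise $a^s\bar b^s\in\Cat_1^\flat\subseteq\cH^s$ for some $s\ge2$, by Lemma \ref{L.tame}(b). By Proposition \ref{P.obstructions}(1), either $s\ge4$, or $s=2$ and the class is of type (III). These give (ii) and (iii) respectively.

\emph{Case 2: $\Cat_2^\flat\supseteq\cH^\infty$.} The class is of type (III), by Proposition \ref{P.obstructions}(4). Blocks in $\cL$ alternate, so $\Cat_2\not\subseteq\cL$. Hence $k_2=k$ and $\nu_k\in\Cat_2$, and $(\Cat_i^\flat,\cH^\infty)$ collapses the class for both $i$. Suppose that $a^s\bar b^s\in\Cat_i^\flat$ with $s$ odd. Take the diagram for $a\bar b$ from Proposition \ref{P.obstructions}(1), with matrix $M$, and replace every edge by $s$ parallel edges. This is a $(\Cat_i^\flat,\cH^\infty)$-diagram. But $Z_{sM}=Z_M$ on real matrices, and $Z_M$ is not constant on the class, a contradiction. Lemma \ref{L.tame}(b) now gives $\Cat_i^\flat\subseteq\cH^2$ for both $i$, so (iii) holds.

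Finally, let $\Cat_1=\Cat_2$ and let the class be of type (I) or (II). Case 1 is impossible because $\Cat_1^\flat\supseteq\cH^\infty$, and Case 2 requires type (III). So the period is infinite and (i) holds.
\end{proof}

An inclusion of categories gives the reverse inclusion of quantum groups. So Theorem \ref{T.class} and Proposition \ref{P.criterion} prove that the conditions of Theorem \ref{T.B} are necessary, both for all complex matrices and for the Butson matrices of Theorem \ref{T.C}. They are sufficient by Corollary \ref{C.positive}. The first assertion of Theorem \ref{T.C} is Theorem \ref{T.conj} with $m=2$.

Easiness is used throughout Section \ref{sec:cat}, and we have not been able to remove this hypothesis from the necessity part.

\begin{question}
Does Theorem \ref{T.B} hold for all compact quantum groups $G_1,G_2$ between $S_n$ and $K_n^+$?
\end{question}

\end{document}
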